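\documentclass[onecolumn,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Denoiser spectra of noisy random circuits to all orders in the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A denoiser is the unphysical map that cancels the noise of a quantum circuit
in one final step. For Haar random circuits its spectrum has so far been
described to first order in the noise. We prove a limit law for the
eigenvalues of the exact denoiser. Depth and noise strength enter through one
parameter $\tau$, and the type of noise through three numbers. For global
random Lindbladians the first order prediction becomes exact as $\tau\to0$ and
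fails for every $\tau>0$, where we compute all moments of the complex
eigenvalues. For sparse Pauli noise we obtain the spectral boundary at every
$\tau$, and we show that a depth polynomial in the number of qubits erases the
hierarchy of timescales.
\end{abstract}

\maketitle

\section{Introduction}

Noise limits the depth of the circuits that present quantum processors can
run. Probabilistic error cancellation removes its effect on expectation values
by sampling the inverses of the noise channels \cite{temme,berg}. These
inverses can be merged into one map acting after the circuit, the
\emph{denoiser} \cite{tepaske}.

Moske \emph{et al.} \cite{moske} introduced an ensemble of denoisers in which
$m$ Haar unitaries of dimension $N$ alternate with random Lindblad noise of
duration $t$. From the first term of the Baker-Campbell-Hausdorff (BCH) series
and a scaling argument they predicted the spectral boundary
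\begin{equation}
 f_D=\exp\left[-t\left(\sqrt m\,f_{\cL}-m\right)\right],
 \label{eq:old}
\end{equation}
where $f_{\cL}$ is the centered lemon-shaped contour of a random Lindbladian,
with tips at $\pm2/N$ \cite{denisov}. For local noise and few layers they
found numerically that the denoiser keeps the hierarchy of decay rates of
Ref.~\cite{wang}. This leaves open how far Eq.~(\ref{eq:old}) is valid, what
replaces it, and whether the hierarchy persists at large depth.

The lemon and its deformations have been derived for single generators from
approximating Gaussian models \cite{denisov,tarnowski,faces,beyond}. Random
circuits are known to turn local noise into approximately white noise
\cite{dalzell}, which for the denoiser is a statement about the center of the
spectrum. In mathematics, the spectra of free multiplicative Brownian motions
have been computed \cite{biane,dhk,hallho}, and eigenvalue convergence has
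been established for matrix random walks \cite{lima} and for Brownian motion
on the general linear group \cite{bckp}. Those ensembles are invariant under
all unitary changes of basis. A circuit only provides the rotations
$U\otimes\bar U$ of operator space, so these theorems do not cover denoisers.

Here we prove that the eigenvalue distribution of the exact denoiser converges
as $N\to\infty$, and we identify the limit. The result holds for the global
ensemble of Ref.~\cite{moske} from $m=1$ up to $mt^2\sim N^2$. At large depth
it holds for general dissipative noise, given an exponentially weak generic
admixture. We then work out the consequences for global and for local noise.

\section{Model}

We consider $L$ qubits, $N=2^L$, and the noisy circuit
\begin{equation}
 \Lambda_U=e^{t\cL_m}\cU_m\cdots e^{t\cL_1}\cU_1,\qquad
 \cU_i=U_i\otimes\bar U_i ,
\end{equation}
with independent Haar unitaries $U_i$. The generators are independent of the
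unitaries and of each other, identically distributed, and purely dissipative,
\begin{equation}
 \cL[K]\rho=\sum_{k,l}K_{kl}\left(F_l\rho F_k^\dagger
 -\tfrac12\{F_k^\dagger F_l,\rho\}\right).
\end{equation}
The $F_l$ are traceless and orthonormal, and $K\ge0$ is the Kossakowski
matrix. The denoiser is $D=\cU\Lambda_U^{-1}$ with $\cU=\cU_m\cdots\cU_1$.

All these maps leave invariant the real space $\cH$ of traceless Hermitian
matrices, of dimension $d=N^2-1$. Restricting to $\cH$ removes only the
stationary eigenvalue $1$ of $D$, so we work with real $d\times d$ matrices.
We write $\tr=\Tr/d$, $\|P\|$ for the operator norm, and
$\|P\|_k=(\E\tr|P|^k)^{1/k}$. Constants $C$ do not depend on $N$ and may
change from line to line, and $a\lesssim b$ means $a\le Cb$.

Let $\gamma_i=-\tr\cL_i$ be the mean decay rate, which is $N^2/d$ if
$\Tr K=N$. Let $\sigma$ be a scale for the spread of the rates. With
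$\mathcal W_i=\cU_i\cdots\cU_1$ we define
\begin{equation}
 X_i=-\sigma^{-1}\mathcal W_i^T(\cL_i+\gamma_i)\mathcal W_i,\qquad
 \delta=t\sigma,\qquad \tau_N=m\delta^2,\qquad \Gamma=t\sum_i\gamma_i .
\end{equation}
Then, without approximation,
\begin{equation}
 \cU^TD\,\cU=e^{\Gamma}B,\qquad B=e^{\delta X_1}\cdots e^{\delta X_m}.
\end{equation}
The products $U_i\cdots U_1$ are again independent and Haar distributed. The
$X_i$ are therefore independent and \emph{isotropic}, meaning that their law
is invariant under conjugation by $U\otimes\bar U$. By Schur's lemma an
isotropic matrix satisfies $\E P=(\E\tr P)\,1$. In particular $\E X_i=0$.

For $A\in\cH$ let $J(A)$ map $\rho$ to the traceless part of $A\rho+\rho A$.
We split $X=\Phi+J(A)$, with $\Phi$ orthogonal to the range of $J$ in the
Hilbert-Schmidt product. The noise is characterized by the limits
\begin{equation}
 \alpha=\lim\E\tr\Phi\Phi^T,\qquad \beta=\lim\E\tr\Phi^2,\qquad
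 p=\lim N^{-1}\E\Tr A^2 .
 \label{eq:par}
\end{equation}
Thus $\E\tr XX^T\to\alpha+2p$ and $\E\tr X^2\to\omega:=\beta+2p$.

We fix an arbitrary $\kappa>0$ and treat two classes of noise. In both, $m$
and $t$ may depend on $N$.
\begin{itemize}
\item[(I)] \emph{Global noise.} As in Ref.~\cite{moske},
$K=NG^\dagger G/\Tr G^\dagger G$ with a $d\times d$ complex Ginibre matrix
$G$. We call this generator $\cL^W$. Here $\sigma=1/N$, $m\ge1$ and
$t\le\sqrt N$.
\item[(II)] \emph{General noise at large depth.} The generator is
$\cL^0+\sigma N^{-\kappa}\cL^W$, with independent summands. The law of $\cL^0$
is arbitrary, subject to the following conditions on the associated $X$: the
limits (\ref{eq:par}) exist and are finite, $\alpha>0$, and $\|X\|\le R$ with
$m\ge R^2L^{16}$.
\end{itemize}
The admixture in (II) is exponentially small in $L$ and does not affect the
limit. We use it only to bound the smallest singular value.

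\section{Limit law of the denoiser spectrum}

The limit is described by operators with a trace $\varphi$ \cite{ms}. Let
$s_u$ be a free semicircular Brownian motion, $\varphi(s_u^2)=u$. Let $e_u$ be
a free elliptic Brownian motion with $\varphi(e_ue_u^\dagger)=\alpha u$ and
$\varphi(e_u^2)=\beta u$, free from the algebra generated by all
$s_u\otimes1$ and $1\otimes s_u$. We set
\begin{equation}
 x_u=e_u+\sqrt p\,(s_u\otimes1+1\otimes s_u),\qquad
 db_u=b_u\left(dx_u+\frac\omega2\,du\right),\quad b_0=1 .
 \label{eq:sde}
\end{equation}
Concretely, $b_\tau$ is the mean square limit of the ordered products
\begin{equation}
 b^{(n)}=\prod_{j=1}^n\left(1+\frac{\omega\tau}{2n}
 +x_{j\tau/n}-x_{(j-1)\tau/n}\right),
 \label{eq:euler}
\end{equation}
whose convergence is shown in the next section. The eigenvalue distribution of
such an operator $b$ is its Brown measure $\mu$, defined by
$\int\ln|z-\lambda|\,d\mu(\lambda)=\varphi(\ln|b-z|)$ \cite{hs}.

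\medskip\noindent\textbf{Theorem 1.} \emph{Consider noise of class (I) or (II)
with $\delta\ge N^{-\kappa}$, and let $N\to\infty$ with
$\tau_N=mt^2\sigma^2\to\tau<\infty$. The following limits hold weakly, in
probability.}
\begin{itemize}
\item[(a)] \emph{If $\tau=0$, the eigenvalue distribution of
$(e^{-\Gamma}D-1)/\sqrt{\tau_N}$ converges to the Brown measure of $x_1$.}
\item[(b)] \emph{If $\tau>0$, the eigenvalue distribution of $e^{-\Gamma}D$
converges to the Brown measure $\mu_\tau$ of $b_\tau$.}
\end{itemize}

The total noise $mt$ need not be small. In case (b) all orders of the BCH
series contribute. For $p>0$ the increments of $x_u$ are not free, because the
two tensor factors commute. The process $b_u$ is then not one of the free
multiplicative Brownian motions of Refs.~\cite{dhk,hallho,bckp}.

\section{Reformulation of the denoiser as a product of short blocks}
\label{sec:proof}

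We now prove Theorem 1. We write $M=(B-1)/\sqrt{\tau_N}$ and denote the
distribution of the singular values of a matrix $P$ by $\nu_P$. After
discarding an event of negligible probability we may assume
$\delta\|X_i\|\le\theta$ with $\theta\lesssim L^{-8}$ (Appendix A).

For a block $I$ of consecutive layers, let $B_I$ be the corresponding part of
the product $B$, and put $\tau_I=|I|\delta^2$ and
$S_I=|I|^{-1/2}\sum_{i\in I}X_i$. We use three facts. The first two are
derived in Appendix B and the third in Appendix C.
\begin{itemize}
\item[(F1)] Divide the circuit into a fixed number of blocks of asymptotically
equal length. The $S_I$ converge jointly to consecutive unit increments of
$x_u$, in the sense that the singular value distribution of every polynomial
in them converges in probability.
\item[(F2)] For any deterministic complex matrix $M_0$ and any
$y\ge N^{-1/4}$,
\begin{equation}
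 \E\,\nu_{S_I+M_0}([0,y])\lesssim y+\rho_I/y^3,\qquad
 \rho_I=L^{-8}\sqrt{m/|I|} .
\end{equation}
\item[(F3)] For a suitable $C$, the integral of
$\mathbb P(\|(M-z)^{-1}\|>N^C)$ over $z$ in any fixed disk tends to zero.
\end{itemize}

First we expand one block. If $(P_j,P_j')$ are independent isotropic pairs,
Schur's lemma applied from the inside out gives
\begin{equation}
 \E\tr\left[(P_1'\cdots P_n')^TP_1\cdots P_n\right]
 =\prod_j\E\tr P_j'^TP_j .
 \label{eq:fact}
\end{equation}
Since $\tr X_i=0$, we have $\|e^{\pm\delta X_i}\|_2^2=1+O(\delta^2)$, and hence
$\|B_I^{\pm1}\|_2\lesssim1$. Next write
\begin{equation}
 e^{\delta X_i}=c+\delta X_i+\Delta_i,\qquad
 c=1+\tfrac12\delta^2\,\E\tr X^2+O(\theta\delta^2),\qquad
 \E\Delta_i=0,\quad\|\Delta_i\|_2\lesssim\theta\delta .
 \label{eq:layer}
\end{equation}
We multiply out $B_I$ in the centered factors $\delta X_i+\Delta_i$. By
Eq.~(\ref{eq:fact}) the resulting terms are orthogonal and their norms
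factorize. The terms with at least two such factors have total squared norm
$\lesssim\sum_{k\ge2}(C\tau_I)^k/k!\lesssim\tau_I^2$. Therefore
\begin{equation}
 B_I=1+\frac{\omega\tau_I}2+\sqrt{\tau_I}\,S_I+\cE_I,\qquad
 \|\cE_I\|_2\lesssim\tau_I+\theta\sqrt{\tau_I},\qquad
 \E\tr\cE_I=O(\tau_I^2)+o(\tau_I).
 \label{eq:block}
\end{equation}

Second, we find the limit of $\nu_{M-z}$. For $\tau=0$ we take the whole
circuit as one block. Then $\|M-S_I\|_2\to0$, so that (F1) and the
Hoffman-Wielandt inequality give $\nu_{M-z}\to\nu_{x_1-z}$.

For $\tau>0$ we have $m\to\infty$. We take $n$ blocks and set $P_j=B_{I_j}$
and $P_j'=P_j-\cE_{I_j}$. By Eq.~(\ref{eq:block}), each of $\|P_j\|_2^2$,
$\|P_j'\|_2^2$ and $\E\tr P_j'^TP_j$ equals
$1+(\omega+\alpha+2p)\tau/n+O(n^{-3/2})+o(1)$. Expanding the square with
Eq.~(\ref{eq:fact}) yields
\begin{equation}
 \limsup_{N\to\infty}\|B-P_1'\cdots P_n'\|_2^2\lesssim n^{-1/2}.
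 \label{eq:close}
\end{equation}
By (F1), $P_1'\cdots P_n'$ converges to $b^{(n)}$. Applying (F1) to a common
refinement of two partitions, Eq.~(\ref{eq:close}) and Fatou's lemma show that
the $b^{(n)}$ form a Cauchy sequence. Letting $N\to\infty$ and then
$n\to\infty$, we obtain $\nu_{B-w}\to\nu_{b_\tau-w}$ for every $w$.

Third, we count the small singular values of $M-z$. We let one short block
regularize the rest of the product, an idea taken from Ref.~\cite{bckp}. Let
$L^{-4}\le u\le1/2$. Let $I$ consist of the first $\lceil um\rceil$ layers,
and let $B'$ be the product of the others. Equation~(\ref{eq:block}) gives
\begin{equation}
 M-z=\left[\sqrt{|I|/m}\,(S_I+M_0)+\cE_I/\sqrt{\tau_N}\right]B',
\end{equation}
where $M_0$ depends only on $z$ and $B'$ and is thus independent of $S_I$.
Each of the following fractions of singular values is $\lesssim u^{1/3}$ on
average:
\begin{itemize}
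\item those of $\sqrt{|I|/m}\,(S_I+M_0)$ below $2u^{5/6}$, by (F2) with
$y=2u^{1/3}$ and $\rho_I\le u^{3/2}$;
\item those of $\cE_I/\sqrt{\tau_N}$ above $u^{5/6}$, because
$\|\cE_I\|_2/\sqrt{\tau_N}\lesssim u+\theta\lesssim u$;
\item those of $B'$ below $u^{1/6}$, because $\|B'^{-1}\|_2\lesssim1$.
\end{itemize}
Weyl's inequalities for sums and products now give
\begin{equation}
 \E\,\nu_{M-z}([0,u])\lesssim u^{1/3},\qquad L^{-4}\le u\le1/2 .
 \label{eq:wegner}
\end{equation}

Finally we pass from singular values to eigenvalues. By (F3), every sequence
of sizes has a subsequence along which, for almost every $z$, all singular
values of $M-z$ exceed $N^{-C}$ with probability tending to one. On this event
\begin{equation}
 \int_0^u|\ln y|\,d\nu_{M-z}\le CL\,\nu_{M-z}([0,L^{-4}])
 +\int_{L^{-4}}^u|\ln y|\,d\nu_{M-z}.
\end{equation}
By Eq.~(\ref{eq:wegner}) the right side has mean
$\lesssim L^{-1/3}+u^{1/3}|\ln u|$. Large singular values are controlled by
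$\|M\|_2\lesssim1$. The logarithm is therefore uniformly integrable in
probability. Girko's lemma (Lemma 4.3 of Ref.~\cite{bc}) states that this
property, together with convergence of $\nu_{M-z}$ to some $\nu_z$ for almost
every $z$, implies convergence of the eigenvalue distribution to the measure
$\mu$ with $\int\ln|z-\lambda|\,d\mu=\int\ln y\,d\nu_z$. This is the stated
Brown measure. It does not depend on the subsequence, which proves Theorem 1.

\section{Global noise}

For class (I), Appendix A gives $(\alpha,\beta,p)=(1,0,1/4)$.

We begin with $\tau=0$. Whenever $\alpha>\beta\ge0$, the operator $x_1$ is the
free sum of a circular element of variance $\alpha-\beta$ and a Hermitian
element with distribution
\begin{equation}
 \chi=\mathrm{sc}(\beta)\boxplus\left[\mathrm{sc}(p)*\mathrm{sc}(p)\right].
 \label{eq:chi}
\end{equation}
Here $\mathrm{sc}(p)$ is the semicircle law of variance $p$, and $\boxplus$
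and $*$ denote free and ordinary convolution. By Ref.~\cite{hozhong}, the
support of the Brown measure of such a sum is the closure of the region
\begin{equation}
 (\alpha-\beta)\int\frac{d\chi(y)}{|z-y|^2}>1 .
 \label{eq:lemon}
\end{equation}
For global noise this is the lemon of Ref.~\cite{denisov}. Since
$\sqrt{\tau_N}=t\sqrt m/N$, Theorem 1(a) proves Eq.~(\ref{eq:old}), as the
boundary of the limiting distribution, for $t\sqrt m\ll N$. This includes
large $t$. The center $e^{mt}$ has to be read as $e^\Gamma$, a distinction
that matters only for $m\gtrsim N^2$. The comparison in Ref.~\cite{moske} at
$N=32$, $t=0.5$ and $m=10$ has $\tau_N\approx0.002$, which is well inside this
regime although $mt=5$. To our knowledge, convergence to the lemon law had not
been proved before even for $m=1$.

For $\tau>0$ the spectrum is different. In Appendix D we obtain, for all
$k\ge1$,
\begin{equation}
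 \int z^k\,d\mu_\tau(z)=e^{k\tau/4}
 \left[\sum_{j=0}^{k-1}\frac{k^{j-1}}{j!}\binom{k}{j+1}
 \left(\frac\tau4\right)^j\right]^2 .
 \label{eq:moments}
\end{equation}
The $k$th root of this expression tends to $e^{\ell(\tau)}$, where
\begin{equation}
 \ell(\tau)=\frac14\sqrt{\tau(\tau+16)}
 +4\operatorname{arsinh}\frac{\sqrt\tau}4
 =\int_0^\tau\sqrt{\frac1u+\frac1{16}}\;du .
 \label{eq:ell}
\end{equation}
The support of $\mu_\tau$ therefore extends at least to the modulus
$e^{\ell(\tau)}$. In the same units the contour (\ref{eq:old}) ends at
$e^{2\sqrt\tau}$, and the integral shows that
$\ell(\tau)>\max(2\sqrt\tau,\tau/4)$. Hence \emph{for every $\tau>0$ a
positive fraction of the eigenvalues lies outside the first order contour}.
The condition $t\sqrt m\ll N$ is sharp. For large $\tau$ the logarithmic
extent of the spectrum grows at least linearly with the depth, whereas
Eq.~(\ref{eq:old}) gives $\sqrt m$.

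\section{Local noise}

In the local ensemble of Refs.~\cite{moske,wang}, the $F_l$ are the $N_L$
normalized Pauli strings of weight at most $k_{\max}$, and $K$ is a positive
diagonal matrix rotated by a Haar unitary of size $N_L$, with $\Tr K=N$. We
keep $k_{\max}$ fixed. We assume that the eigenvalues of $K$ are at most a
constant times their mean and that their relative variance tends to $v>0$.
Appendix A gives
\begin{equation}
 \sigma^2=1/N_L,\qquad(\alpha,\beta,p)=(1+v,\,1,\,v/4),\qquad
 R^2\lesssim N_L .
\end{equation}
With the admixture of class (II), Theorem 1 applies for $m\ge CN_LL^{16}$,
which is polynomial in $L$. The control parameter is $\tau_N=mt^2/N_L$. For
$\tau=0$ the support is given by Eq.~(\ref{eq:lemon}) with $\alpha-\beta=v$.
The limit is a lemon of size $\sqrt v$ broadened by a free semicircular
element, and it no longer depends on $k_{\max}$.

Experiments commonly use the sparse Pauli-Lindblad model \cite{berg},
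\begin{equation}
 \cL^0\rho=\sum_{a=1}^{N_L}\lambda_a(P_a\rho P_a-\rho),\qquad
 \lambda_a\ge0,\quad\sum_a\lambda_a=1,
 \label{eq:pauli}
\end{equation}
with distinct nontrivial Pauli strings $P_a$ and $N_L$ polynomial in $L$. Here
$\sigma^2=\sum_a\lambda_a^2\ge1/N_L$, $(\alpha,\beta,p)=(1,1,0)$ and
$R\le2/\sigma$. These generators are symmetric matrices, so the first order
approximation predicts a positive real spectrum at every depth.

Theorem 1(b) gives a different answer. For these parameters Eq.~(\ref{eq:sde})
is the process called $b_{\tau,2\tau}$ by Hall and Ho \cite{hallho}. They show
that the complement of the support of its Brown measure is the image, under
$\lambda\mapsto\lambda\exp[\frac\tau2\frac{\lambda+1}{\lambda-1}]$, of the
exterior of the domain $|\lambda-1|^2\ln|\lambda|^2/(|\lambda|^2-1)<\tau$ of
Ref.~\cite{dhk}. Substituting $\lambda=e^{r+i\psi}$, we find the boundary of
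the limiting denoiser spectrum (again with the admixture) to all orders:
\begin{equation}
 f_D=\exp\left[\Gamma+2r+i\left(\psi-\frac{r\sin\psi}{\sinh r}\right)\right],
 \qquad\frac{2r(\cosh r-\cos\psi)}{\sinh r}=\tau .
 \label{eq:contour}
\end{equation}
For small $\tau$ the curve $\ln f_D$ is approximately an ellipse with semiaxes
$2\sqrt\tau$ and $\tau^{3/2}/6$. At $\tau=4$ the spectrum reaches the negative
real axis, and for $\tau>4$ it forms a ring around the origin.

The slow levels of the hierarchy contain a vanishing fraction of the
eigenvalues, so Theorem 1 cannot decide whether they survive. For Pauli noise
we can control every eigenvalue. The proof is given in Appendix E.

\medskip\noindent\textbf{Theorem 2.} \emph{Take the noise (\ref{eq:pauli}),
without admixture, and let $m\sigma^2/L^4\to\infty$ and $\tau_NL^2\to0$. Then
the spectrum of $(e^{-\Gamma}D-1)/\sqrt{\tau_N}$ on $\cH$ converges in
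probability to the interval $[-2,2]$ in Hausdorff distance, and its
distribution converges to the semicircle law.}
\medskip

Thus for $m\gg N_LL^4$ no gap and no isolated cluster remains on the scale of
the spectral width. This holds even when the total noise $mt$ is arbitrarily
small.

\section{Conclusion}

We determined the limiting eigenvalue distribution of the exact denoiser of a
Haar random circuit. It is governed by $\tau=mt^2\sigma^2$ and by three second
moments of the noise. For global noise, the first order contour of
Ref.~\cite{moske} is the limit $\tau\to0$ of this law and is violated for all
$\tau>0$. For sparse Pauli noise the contour is Eq.~(\ref{eq:contour}), and
the hierarchy of timescales disappears at polynomial depth. At such depths the
spectrum no longer offers evidence for the shallow denoisers suggested in
Ref.~\cite{moske}.

Some questions remain open. We have no closed formula for the boundary when
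both $p$ and $\tau$ are positive. Outside the setting of Theorem 2 we have not
excluded a vanishing fraction of outliers. We also expect that the admixture
in class (II) can be removed and that the powers of $L$ can be lowered.

\section*{Appendix A: Properties of the Lindblad ensembles}

\emph{Bounded summands.} We use the matrix Freedman inequality \cite{tropp}.
Suppose a $d\times d$ matrix martingale starts at zero, has increments of norm
at most $a$, and has row and column predictable variations of norm at most
$V$. Then its norm exceeds $y$ at some time with probability at most
\begin{equation}
 2d\exp\left[-\frac{y^2/2}{V+ay/3}\right].
 \label{eq:freedman}
\end{equation}

The rows of $G$ define independent traceless Ginibre matrices
$V_\mu=\sum_lG_{\mu l}F_l$. Let $\cL_\mu$ be the generator with the single
jump operator $V_\mu$. For entries of unit variance, class (I) has, in
distribution,
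\begin{equation}
 X=\frac{d^2}{\Tr G^\dagger G}\sum_{\mu=1}^dZ_\mu,\qquad
 Z_\mu=-\frac{N^2}{d^2}(\cL_\mu-\tr\cL_\mu).
\end{equation}
We first condition on $\|V_\mu\|\le3\sqrt N$ for all $\mu$. The $Z_\mu$ remain
independent and isotropic, hence centered, and $\|Z_\mu\|\lesssim1/N$. We then
condition on $|\Tr G^\dagger G/d^2-1|\le1/N$ and $\|\sum_\mu Z_\mu\|\le L$.

By Gaussian concentration and Eq.~(\ref{eq:freedman}), these conditions fail
with probability smaller than any power of $N$. Since
$m\lesssim N^{2\kappa}$, we can impose them in all layers, which stay
independent and isotropic. In expectations of bounded functions the second
conditioning can be lifted again at negligible cost, restoring the
independence of the $Z_\mu$.

In class (I) this gives $\delta\|X\|\lesssim L/\sqrt N$. In class (II) the
admixture changes $X$ by $O(L/N)$, and
$\delta\|X\|\lesssim\sqrt{\tau_N}R/\sqrt m\lesssim L^{-8}$. In both classes,
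up to an error $O(L/N)$ in $\|\cdot\|_2$, the matrix $S_I$ is a sum of
independent, centered, isotropic terms $Z$ with
\begin{equation}
 \|Z\|\lesssim\rho_I,\qquad\sum\|Z\|_2^2\lesssim1 .
 \label{eq:summands}
\end{equation}

\emph{Second moments.} Take $F_a=P_a/\sqrt N$ for $N_L$ Pauli strings, and let
$\hat K=K/N$ have unit trace. On the full operator space,
\begin{equation}
 \cL+1=\Psi-\tfrac12(Q\otimes1+1\otimes\bar Q),\qquad
 \Psi=\sum_{a,b}\hat K_{ab}P_b\otimes\bar P_a,\qquad
 Q=\sum_{a,b}\hat K_{ab}P_aP_b-1 .
 \label{eq:split}
\end{equation}
The two parts are orthogonal. Moreover $\Tr Q=0$,
$\Tr\Psi\Psi^\dagger=N^2\Tr\hat K^2$ and $\Tr\Psi^2=N^2\Tr\hat K\hat K^T$.

Restriction to $\cH$ deletes the row $(1,0,\dots,0)$ and the column
$(1,\cL(1)/\sqrt N)$ of $\cL+1$. For $A,H\in\cH$ one then finds
$\Tr[J(A)J(H)]=(2N-8/N)\Tr AH$ and
$\Tr[(\cL+1)J(H)]=-N\Tr QH-\frac2N\Tr[\cL(1)H]$. Up to the rotation by the
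circuit, this gives
\begin{equation}
 \sigma A=\frac{Q+2\cL(1)/N^2}{2(1-4/N^2)} .
\end{equation}

Let $\hat K$ be unitarily invariant with $\E\Tr\hat K^2=(1+v)/N_L$. Then
$\E\hat K_{ab}\hat K_{cd}=c_1\delta_{ab}\delta_{cd}+c_2\delta_{ad}\delta_{bc}$,
with $c_2=v/[N_L(N_L^2-1)]$ and $c_1=(1-N_Lc_2)/N_L^2$. It follows that
\begin{equation}
 \E\Tr\hat K\hat K^T=\frac1{N_L}+O(N_L^{-2}),\qquad
 \frac1N\E\Tr Q^2=\frac v{N_L+1}.
\end{equation}
The matrix $\cL(1)$ is the difference of the matrices $Q$ belonging to
$\hat K^T$ and $\hat K$. Hence $\E\Tr\cL(1)^2\le4\,\E\Tr Q^2$, and the terms
containing $\cL(1)$ are negligible. So is the centering, since
$\tr(\cL+1)=-1/d$. The deleted diagonal entry subtracts $N^{-2}$ from the
normalized second moments. With $\sigma^2=1/N_L$ and $\zeta=\lim N_L/N^2$ we
arrive at
\begin{equation}
 \alpha=1+v-\zeta,\qquad\beta=1-\zeta,\qquad p=v/4 .
\end{equation}

Global noise has $N_L=d$ and $\E\Tr\hat K^2=2d/(d^2+1)$, so $\zeta=1$ and
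$v\to1$. Local noise has $\zeta=0$, and the bound
$\|\cL\|\le2N_L\|\hat K\|\lesssim1$ gives $R^2\lesssim N_L$. For the Pauli
noise (\ref{eq:pauli}) we have $Q=\cL(1)=0$, so $A=0$. There $X$ is symmetric,
and $\Tr\hat K^2=\sigma^2$ gives $\alpha=\beta=1$.

\section*{Appendix B: Sums of isotropic generators}

Here we derive (F1) and (F2), first for Gaussian matrices.

\emph{Covariance.} For $N\ge4$, the complex $d\times d$ matrices decompose
under $U(N)$ into the multiples of the identity, two copies of the adjoint
representation, and four irreducible representations. The latter have
dimensions $N^2(N\mp1)(N\pm3)/4$ and, twice, $(N^2-1)(N^2-4)/4$. The adjoint
copies are spanned by the maps $J(A)$ and the commutators $-i[H,\cdot\,]$. By
Eq.~(\ref{eq:split}), every $\cL[K]$ is orthogonal to the commutators. Thus
$\Phi$ lies in the four large representations and is uncorrelated with $A$.

The covariance matrix $\operatorname{Cov}\Phi$ of the entries has trace
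$O(d)$. Its eigenspaces with nonzero eigenvalue are invariant, so they have
dimension $\gtrsim d^2$. Therefore
\begin{equation}
 \|\operatorname{Cov}\Phi\|\lesssim1/d .
 \label{eq:cov}
\end{equation}

Now consider the map $\mathcal S(P)=\E\,\Phi^aP\Phi^b$, where each of $\Phi^a$
and $\Phi^b$ is $\Phi$ or $\Phi^T$. Its matrix elements are a rearrangement of
those of $\operatorname{Cov}\Phi$, so its Hilbert-Schmidt norm is $O(1)$. It
commutes with the group action. It thus preserves the traceless matrices, and
on them each of its singular values has multiplicity at least $d$.
Consequently, for deterministic $P$,
\begin{equation}
 \left\|\mathcal S(P)-(\E\tr\Phi^a\Phi^b)\tr P\right\|_2\lesssim\|P\|_2/N .
 \label{eq:self}
\end{equation}

\emph{Gaussian limit.} The Gaussian matrices with the covariance of the block
sums have the form $\Phi_j+J(A_j)$, with all $\Phi_j$ and $A_j$ independent.
By isotropy, $A_j$ is a traceless GUE matrix. The map $J(A_j)$ is the
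compression of $A_j\otimes1+1\otimes\bar A_j$ to a subspace of codimension
one. By the asymptotic freeness of GUE matrices \cite{ms}, the $J(A_j)$
converge jointly to $\sqrt p\,(s_j\otimes1+1\otimes s_j)$ with free standard
semicircular $s_j$.

We condition on the $A_j$, whose norms are bounded with high probability.
Equation~(\ref{eq:cov}) and a net argument bound all moments of $\|\Phi_j\|$.
By the Poincar\'e inequality, the normalized trace of any word $W$ in the
$\Phi_j$, $\Phi_j^T$ and $J(A_j)$ has variance $O(d^{-2})$. Integration by
parts and Eq.~(\ref{eq:self}) then give
\begin{equation}
 \E\tr\Phi_jW=\alpha\!\!\sum_{W=W_1\Phi_j^TW_2}\!\!\E\tr W_1\;\E\tr W_2
 +\beta\!\!\sum_{W=W_1\Phi_jW_2}\!\!\E\tr W_1\;\E\tr W_2+o(1),
\end{equation}
and the same relation with $\Phi_j$ and $\Phi_j^T$ exchanged. These recursions
determine all mixed moments. They are the recursions of free elliptic elements
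that are free from the $J(A_j)$. This is (F1) in the Gaussian case.

\emph{Gaussian bound on small singular values.} We absorb $J(A)$ into $M_0$
and define
\begin{equation}
 \mathsf H(P)=\begin{pmatrix}0&P\\P^\dagger&0\end{pmatrix},\qquad
 \cR=[\mathsf H(\Phi+M_0)-iy]^{-1}.
\end{equation}
The blocks of $\cR$ satisfy $\tr\cR_{11}=\tr\cR_{22}=i\eta$ with $\eta>0$, and
$\cR_{21}=\cR_{12}^\dagger$. Also $\nu_{\Phi+M_0}([0,y])\le2y\eta$.

Integration by parts gives
$\E[\mathsf H(\Phi)\cR]=-\E[\mathsf H(\Phi')\cR\,\mathsf H(\Phi')\cR]$, where
$\Phi'$ is an independent copy of $\Phi$. We average over $\Phi'$ with
Eq.~(\ref{eq:self}) and use the Poincar\'e bound
$\operatorname{Var}\tr\cR_{ab}\lesssim d^{-2}y^{-4}$. With the finite $N$
values of $\alpha$ and $\beta$, the result is
\begin{equation}
 \left[\mathsf H(M_0-\beta\,\E\tr\cR_{21})-i(y+\alpha\,\E\eta)\right]\E\cR
 =1+O\!\left(\frac1{Ny^2}+\frac1{dy^3}\right),
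\end{equation}
where the error is measured in $\|\cdot\|_2$. The first term in the bracket is
Hermitian, so the inverse of the bracket has norm at most
$1/(\alpha\,\E\eta)$. For $y\ge N^{-1/4}$ we obtain
$\E\eta\le\|\E\cR\|_2\lesssim1/\E\eta$. Hence $\E\eta\lesssim1$, uniformly in
$M_0$.

\emph{Replacement.} Following Lindeberg, we replace the summands $Z$ of
Eq.~(\ref{eq:summands}) one at a time by Gaussian matrices $Z^g$ with the same
covariance. The matrices $\E ZZ^T$ and $\E Z^TZ$ are scalars, so the
noncommutative Khintchine inequality gives $\|Z^g\|_3\lesssim\|Z\|_2$.
Therefore $\sum(\|Z\|_3^3+\|Z^g\|_3^3)\lesssim\rho_I$. By Taylor's formula, a
function whose third derivative in any direction $Z$ is at most $a\tr|Z|^3$
changes its mean by $O(a\rho_I)$.

For $\eta$, H\"older's inequality gives $a\lesssim y^{-4}$. The error $O(L/N)$
in $S_I$ changes $\E\eta$ by $O(L/(Ny^2))=o(1)$. This proves (F2).

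For (F1), let $H_1,H_2,\dots$ be the Hermitian real and imaginary parts of the
block sums. Consider $\mathcal F=\tr f_1(H_{a_1})\cdots f_r(H_{a_r})$ with
smooth, compactly supported functions $f_j$. Fourier representation, Duhamel's
formula and H\"older's inequality give $a\lesssim1$ for both $\mathcal F$ and
$|\mathcal F|^2$. Since $\rho_I\to0$, $\mathcal F$ converges in probability to
its Gaussian limit. Choose $f$ equal to the identity function on an open
interval containing the limiting spectra. Then $H_a-f(H_a)$ has rank $o(d)$ in
probability, and all mixed moments of the $f(H_a)$ converge. Perturbations of
rank $o(d)$ do not affect limiting singular value distributions, which proves
(F1).

\section*{Appendix C: Smallest singular value}

Here we derive (F3). The usual bounds for matrices with a density do not
apply, because purely dissipative generators fill only a proper subspace of
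the real matrices. We use two logarithmic derivatives of the determinant
instead.

Write $B=e^{\delta X_1}B'$ and $w=1+z\sqrt{\tau_N}$. Since
$\|B'^{\pm1}\|_2\lesssim1$, we may assume $\|B'^{\pm1}\|\le N^2$. We condition
on everything except the Ginibre matrix $G$ of the first layer, which we do
not truncate here. The rotation by $U_1$ can be absorbed into $G$. Let $\xi$
be the standard Gaussian vector formed by the real and imaginary parts of $G$
and one auxiliary variable $\xi_0$. With $h=N^{-\kappa-1}$ we put
\begin{equation}
 Y(\xi)=\delta X_1+h\xi_0,\qquad f(\xi)=\det(e^YB'-w),\qquad
 \Omega=B'(e^YB'-w)^{-1}.
\end{equation}
We show that $\|\Omega\|\le N^C$ with probability $1-o(1)$, uniformly for
bounded $z$. This suffices. Indeed, up to a factor $1+o(1)$, the variable
$\xi_0$ only replaces $w$ by $e^{-h\xi_0}w$. Since
$\sqrt{\tau_N}\ge N^{-\kappa}$, this is an affine change of $z$ that tends to
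the identity.

\emph{Good points.} We call $\xi$ good if
\begin{equation}
 \|Y\|\le1/L,\qquad d\le\|G\|_{\rm HS}\le|\xi|\le2d,\qquad
 \|G^{-1}\|\le N^C,\qquad|f(\xi)|\ge N^{-Cd}.
\end{equation}
The first three conditions hold with probability $1-o(1)$, by Appendix A and
standard Gaussian estimates. For the last, write
$f=\prod_j(e^{h\xi_0}\lambda_j-w)$, where the eigenvalues $\lambda_j$ of $B$
have modulus $\gtrsim N^{-2}$. As $\xi_0$ has a bounded density, a union bound
shows that all factors exceed $N^{-C}$ in modulus with probability $1-o(1)$.

\emph{Logarithmic derivatives.} The matrix $K$ is a rational function of
$\xi$, and its denominator stays away from zero in the complex unit ball
around a good point $\xi^*$. In this ball $f$ is holomorphic, and
$|f/f(\xi^*)|\le e^q$ with $q=N^C$.

Restrict $f$ to the line $\xi^*+se$, where $e$ is a real unit vector. By
Jensen's formula it has $O(q)$ zeros $s_j$ in $|s|\le1/2$. Landau's lemma
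\cite{titch} states that
\begin{equation}
 \partial_s\ln f=\sum_j\frac1{s-s_j}+O(q),\qquad|s|\le1/4 .
\end{equation}
By Cauchy's estimate this relation may be differentiated for $|s|\le1/8$. The
first two derivatives of $\ln f$ are then $O(q/\epsilon^2)$ at distance at
least $\epsilon$ from the zeros.

On any real line parallel to $e$, the good points are covered by $O(d)$ such
disks, and the conditional Gaussian density is at most one. Thus the
probability that $\xi$ is good but violates the derivative bound is
$O(dq\epsilon)$. We choose $\epsilon$ to be a large negative power of $N$ and
take a union bound over the coordinate directions $e_a$ and the directions
$(e_a+e_b)/\sqrt2$. With probability $1-o(1)$, the point $\xi$ is good and
\begin{equation}
 |\nabla\ln f|+\|\nabla^2\ln f\|\le N^C .
 \label{eq:logder}
\end{equation}

\emph{Available directions.} At a good point, every real symmetric $\Xi$ with
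$\|\Xi\|\le1$ equals $\partial_eY$ for some real vector $e$ with $|e|\le N^C$.
Multiples of the identity come from $\xi_0$, so let $\Tr\Xi=0$, and extend
$\Xi$ to all operators by $\Xi(1)=0$. Every map that preserves Hermiticity and
has traceless output can be written as $-i[H,\cdot\,]+\cL[K']$ with Hermitian
$K'$ \cite{gks}. The commutator is orthogonal to $\cL[K']$. Being
antisymmetric, it is also orthogonal to $\Xi$, so it vanishes.

The entries of $K'$ are coefficients of $\Xi$ in the orthonormal family
$F_l\otimes\bar F_k$. Hence $\|K'\|_{\rm HS}\le\|\Xi\|_{\rm HS}$, and
$\Tr K'=-\Tr\Xi/N=0$. Varying $G$ in the direction
$(\Tr G^\dagger G)(G^\dagger)^{-1}K'/(2N)$ changes $K$ by $K'$ to first order.
Finally, $\cL^W$ enters $Y$ with a coefficient of modulus at least
$N^{-2\kappa}$, which proves the claim.

\emph{Bound on the resolvent.} Let
$T(\Xi)=\int_0^1e^{sY}\Xi e^{(1-s)Y}ds$. For $\Xi=\partial_eY$ and
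$\Xi'=\partial_{e'}Y$,
\begin{equation}
 \partial_e\ln f=\Tr\Omega T(\Xi),\qquad
 \partial_e\partial_{e'}\ln f=-\Tr\Omega T(\Xi)\Omega T(\Xi')
 +\Tr\Omega\,\partial_e\partial_{e'}e^Y .
\end{equation}
Put $g=\|\Omega\|$. The last term is at most $N^Cg$, and $T(\Xi)$ differs from
$\Xi$ by a relative amount $O(1/L)$ in trace norm. We extend
Eq.~(\ref{eq:logder}) by linearity and bilinearity to complex directions. For
every complex symmetric $\Xi$ of trace norm at most $2$ this gives
\begin{equation}
 |\Tr\Omega\Xi|\le N^C+Cg/L,\qquad
 |\Tr\Omega\Xi\Omega\Xi|\le N^C(1+g)+Cg^2/L .
 \label{eq:two}
\end{equation}

Suppose that $g\ge N^{C+1}$, so that the two bounds are $o(g)$ and $o(g^2)$.
Choose complex unit vectors $a,b$ with $a^T\Omega b=g$. We apply the first
bound to $aa^T$, to $bb^T$ and to $\Xi=ab^T+ba^T$. It shows that $a^T\Omega a$
and $b^T\Omega b$ are $o(g)$, and that $b^T\Omega a=-g+o(g)$. But then
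\begin{equation}
 \Tr\Omega\Xi\Omega\Xi=(a^T\Omega b)^2+(b^T\Omega a)^2
 +2(a^T\Omega a)(b^T\Omega b)=2g^2+o(g^2),
\end{equation}
which contradicts the second bound. Hence $g<N^{C+1}$, and (F3) follows.

\section*{Appendix D: Moments for global noise}

We first show that moments pass to the limit. For $k\ge2$ and $\E[P'|P]=0$,
uniform smoothness of the Schatten norms \cite{huang} gives
\begin{equation}
 \|P+P'\|_k^2\le\|P\|_k^2+(k-1)\|P'\|_k^2 .
 \label{eq:smooth}
\end{equation}
Applied to the $Z_\mu$ of Appendix A, this bounds $\|X_i\|_k$ and then
$\|S_I\|_k$ by constants depending only on $k$. If $Z$ is isotropic and
independent of $P$, the Araki-Lieb-Thirring inequality gives
\begin{equation}
 \E\tr|PZ|^k\le\E\tr\left[(P^TP)^{k/2}(ZZ^T)^{k/2}\right]
 =\|P\|_k^k\,\|Z\|_k^k .
\end{equation}
With Eqs.~(\ref{eq:layer}) and (\ref{eq:smooth}) we get
$\|Pe^{\delta X_i}\|_k^2\le(1+C_k\delta^2)\|P\|_k^2$. Thus $B$, and in the
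same way $P_1'\cdots P_n'$, is bounded in every $\|\cdot\|_k$, uniformly in
$N$ and $n$. By interpolation, the distance in Eq.~(\ref{eq:close}) tends to
zero in all these norms. Weyl's inequality
$\sum_j|\lambda_j(B)|^k\le\Tr|B|^k$ provides uniform integrability for the
eigenvalues. Hence
\begin{equation}
 \int z^kd\mu_\tau=\lim_{N\to\infty}\E\tr B^k
 =\lim_{n\to\infty}\varphi\big[(b^{(n)})^k\big].
\end{equation}

For $\beta=0$ the increments of $e_u$ are circular. Their adjoints do not
occur in $(b^{(n)})^k$, so all their relevant free cumulants vanish, and we
may set them to zero. Let $a_j$ be the increments of $\sqrt p\,s_u$. The $j$th
factor of Eq.~(\ref{eq:euler}) then equals the tensor square of
$1+p\tau/(2n)+a_j$, up to the centered term $a_j\otimes a_j=O(1/n)$ and terms
$O(n^{-3/2})$. Equation~(\ref{eq:fact}) holds here by freeness in each tensor
factor, so the argument leading to Eq.~(\ref{eq:close}) shows that these terms
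drop out as $n\to\infty$. We conclude that
\begin{equation}
 \int z^kd\mu_\tau=m_k(p\tau)^2,\qquad m_k(u)=\varphi(g_u^k),\qquad
 dg_u=g_u\left(ds_u+\tfrac12du\right),\quad g_0=1 .
\end{equation}

The free It\^o formula gives
$m_k'=\frac k2\big(m_k+\sum_{j=1}^{k-1}m_jm_{k-j}\big)$. This is the moment
recursion of free unitary Brownian motion with the sign of time reversed. Its
solution is \cite{biane}
\begin{equation}
 m_k(u)=e^{ku/2}\sum_{j=0}^{k-1}\frac{k^{j-1}}{j!}\binom k{j+1}u^j .
\end{equation}
Biane also showed that these are the moments of a measure on the positive axis
with upper edge
$\frac12\big(2+u+\sqrt{u(u+4)}\big)\exp\big(\frac12\sqrt{u(u+4)}\big)$.
Setting $u=\tau/4$ and squaring gives Eqs.~(\ref{eq:moments}) and
(\ref{eq:ell}).

\section*{Appendix E: Absence of outliers for Pauli noise}

Here we prove Theorem 2. The matrix $S=m^{-1/2}\sum_iX_i$ is symmetric, and
$\E S^2=1+o(1)$. Its summands have norm at most
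$\rho=2/(\sigma\sqrt m)=o(L^{-2})$. The proof of (F1) needs only $\rho\to0$,
so the eigenvalue distribution of $S$ tends to the semicircle law on $[-2,2]$.

For a sum of independent centered symmetric matrices of norm at most $\rho$,
with $\|\E S^2\|=O(1)$, the bounds of Refs.~\cite{bbvh,bvh} combine to
\begin{equation}
 \E\|S\|\le2\|\E S^2\|^{1/2}+C\left(\|\operatorname{Cov}S\|^{1/4}L^{3/4}
 +\|\operatorname{Cov}S\|^{1/2}L^{1/2}+\rho^{1/3}L^{2/3}+\rho L\right).
\end{equation}
Since $A=0$, Eq.~(\ref{eq:cov}) applies to $S$, and the right side tends to
$2$. The semicircle law gives $\|S\|\ge2-o(1)$ in probability. Together these
imply $\|S\|\to2$ in probability.

It remains to compare $M$ and $S$ in operator norm. We use
Eq.~(\ref{eq:layer}) with $\theta=\rho\sqrt{\tau_N}$ and put
$Z_j=(\delta X_j+\Delta_j)/c$. The products
$\hat B_j=c^{-j}e^{\delta X_1}\cdots e^{\delta X_j}$ form a martingale with
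increments $\hat B_{j-1}Z_j$. Stopped when $\|\hat B_j\|$ first exceeds $2$,
it satisfies the hypotheses of Eq.~(\ref{eq:freedman}) with $a\lesssim\theta$
and $V\lesssim\tau_N$. Hence $\max_j\|\hat B_j-1\|\le C\sqrt{\tau_NL}$ with
probability $1-o(1)$.

The difference
\begin{equation}
 \hat B_m-1-\sqrt{\tau_N}\,S
 =\sum_j\left[(\hat B_{j-1}-1)Z_j+(Z_j-\delta X_j)\right]
\end{equation}
is again a martingale. Stopped when the previous bound first fails, it has
$a\lesssim\theta\sqrt{\tau_NL}$ and $V\lesssim\tau_N^2L$. Its norm is
therefore $O(\tau_NL)$ with probability $1-o(1)$. Since $c^m=1+O(\tau_N)$, we
obtain $\|M-S\|\lesssim\sqrt{\tau_N}\,L\to0$.

By the Bauer-Fike theorem, every eigenvalue of $M$ lies within $o(1)$ of
$[-2,2]$. In addition $\tr M^k-\tr S^k\to0$ for each $k$, so the eigenvalue
distribution of $M$ tends to the semicircle law. Every point of $[-2,2]$ is
then approached by eigenvalues, which completes the proof.

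\end{document}
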